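\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate,booktabs,amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{mod}
\def\Cx{\mathbb{C}}
\def\Chat{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\id{\mathrm{id}}

\begin{document}

\title{\textbf{\textsc{wandering domains of meromorphic functions: prescribing moduli, connectivity and internal dynamics}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira showed that the moduli of an orbit of doubly connected wandering domains determine its internal dynamics, provided that the function has finite degree on these domains. We remove the hypothesis on the degree. We find all sequences of moduli of orbits of simply and doubly connected wandering domains and, for each sequence, exactly which of the six types of internal dynamics of Ferreira and Rempe occur. We then do the same for the connectivity sequences of arbitrary wandering domains. To obtain the examples, we extend a realisation theorem of Evdoridou, Mart\'i-Pete and Rempe from compact sets to closed sets, which allows us to prescribe maps of infinite degree up to conformal conjugacy.
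\end{abstract}

\section{Introduction}
Let $f:\Cx\to\Chat$ be a transcendental meromorphic function. Its \textit{Fatou set} $F(f)$ is the largest open set on which the iterates of $f$ are defined and normal, and its \textit{Julia set} $J(f)$ is the rest of the plane; see \cite{Ber93} for their basic properties. Given a component $U=U_0$ of $F(f)$, we write $U_n$ for the component containing $f^n(U)$, and we call $U$ a \textit{wandering domain} if these are all distinct. This paper asks which shapes the domains $U_n$ can have, and how much those shapes say about the dynamics inside them.

Benini \textit{et al.} \cite{BEFRS} divided the simply connected wandering domains of entire functions into three types, according to the behaviour of the hyperbolic distances $d_{U_n}(f^n(z),f^n(z'))$. Ferreira \cite{Fer22,Fer24} took up the multiply connected case, where further types appear, and Ferreira and Rempe \cite{FR} completed the list. We need some notation to state their result. The \textit{connectivity} $c(\Omega)$ of a domain is the number of components of $\Chat\setminus\Omega$, and $U$ has \textit{eventual connectivity} $k$ if $c(U_n)=k$ for all large $n$. For $z\in U$, let $\lambda_n(z)\in[0,1]$ be the norm of the derivative of $f:U_n\to U_{n+1}$ at $f^n(z)$ in the hyperbolic metrics (of curvature $-1$). It equals $1$ exactly when this map is a covering. Let $\delta_n(z)$ be the injectivity radius of $U_n$ at $f^n(z)$. We call $U$ \textit{thin} if $\liminf\delta_n(z)=0$, and \textit{thick} otherwise.

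\begin{thmout}[{\cite[Section 1]{FR}}]\label{thmA}
Every wandering domain $U$ is of exactly one of the following types, which does not depend on $z\in U$.
\begin{enumerate}[(1)]
\item \emph{Contracting}: $\sum(1-\lambda_n(z))=+\infty$. Then $d_{U_n}(f^n(z),f^n(z'))\to0$ locally uniformly on $U\times U$.
\item \emph{Semi-contracting}: the series converges, $\lambda_n(z)<1$ infinitely often, and $U$ is thick.
\item \emph{Bimodal}: the series converges, $\lambda_n(z)<1$ infinitely often, and $U$ is thin. Then $U$ has eventual connectivity $2$ or $\infty$.
\item \emph{Eventually isometric}: $f:U_n\to U_{n+1}$ is a conformal isomorphism for all large $n$.
\item \emph{Only locally isometric}: $\lambda_n(z)=1$ for all large $n$ and $U$ is thick, but (4) fails. Then $U$ has eventual connectivity $\infty$.
\item \emph{Trimodal}: $\lambda_n(z)=1$ for all large $n$ and $U$ is thin. Then $U$ has eventual connectivity $2$.
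\end{enumerate}
\end{thmout}

Ferreira's ``silhouette theorem'' \cite[Theorem 1.1]{Fer22} reads off the type from the shapes of the $U_n$ in two situations. If the eventual connectivity is finite and at least three, then $U$ is eventually isometric. If it is two, \textit{and $f$ has finite degree on $U_n$ for all large $n$}, then either the moduli $\Mod U_n$ are eventually constant and $U$ is eventually isometric, or they tend to infinity and $U$ is trimodal. Here, the modulus of
\[ A(a,b):=\{z: a<\log|z|<b\} \]
is $b-a$. Our first result (proved in Section \ref{sec:hyp}) gives the full answer with no hypothesis on the degree. We assign modulus zero to simply connected domains, so that orbits with no eventual connectivity are covered too.

\begin{theorem}\label{thm:mod}
Let $(M_n)_{n\geq0}$ be a sequence of non-negative numbers. There is a transcendental meromorphic function with a wandering domain $U$ such that $c(U_n)\leq2$ and $\Mod U_n=M_n$ for all $n$ if and only if
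\begin{equation}\label{eq:mod}
\text{for every $n$, either $M_{n+1}\geq M_n$ or $M_{n+1}=0$.}
\end{equation}
For such a sequence, $U$ can be chosen to be
\begin{enumerate}[(i)]
\item eventually isometric if and only if $(M_n)$ is eventually constant;
\item semi-contracting if and only if $(M_n)$ is not eventually equal to a positive constant;
\item contracting if and only if $M_n\to+\infty$ or $M_n=0$ infinitely often;
\item bimodal if and only if $M_n>0$ for all large $n$ and $M_{n+1}\geq2M_n$ infinitely often;
\item trimodal if and only if $M_n\to+\infty$ and $M_{n+1}/M_n$ is an integer for all large $n$.
\end{enumerate}
\end{theorem}

Thus, for eventual connectivity two, \textit{bounded} moduli still determine the type: $U$ is eventually isometric if they are eventually constant, and semi-contracting if not. Unbounded moduli never do; the sequence $M_n=2^n$, for instance, is compatible with four types.

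We turn to connectivity. Theorem \ref{thmA} and the silhouette theorem restrict the eventual connectivity of each type, and examples of all six types are discussed in \cite{FR}. As for whole sequences $(c(U_n))_{n\geq0}$, Ferreira \cite{Fer22} built one of period four and remarked that it can be made aperiodic, and Huang, Wu and Zheng \cite{HWZ} built one of period two. In Section \ref{sec:conn}, we determine all the sequences, together with the types that each one allows.

\begin{theorem}\label{thm:conn}
Let $(c_n)_{n\geq0}$ be a sequence in $\{1,2,\ldots,\infty\}$. There is a transcendental meromorphic function with a wandering domain $U$ such that $c(U_n)=c_n$ for all $n$ if and only if, whenever $c_n<\infty$ and $c_{n+1}\geq3$, there is an integer $d\geq1$ with
\begin{equation}\label{eq:conn}
d(c_{n+1}-2)+2\leq c_n\leq d\,c_{n+1}.
\end{equation}
For every such sequence, the types that occur are exactly those in the following table.
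\begin{center}\upshape
\begin{tabular}{ll}
\toprule
Eventual value of $(c_n)$ & Types\\
\midrule
none & contracting, semi-contracting\\
$1$ & contracting, semi-contracting, eventually isometric\\
$2$ & all except ``only locally isometric''\\
$k$, with $3\leq k<\infty$ & eventually isometric\\
$\infty$ & all except trimodal\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

For example, connectivity $6$ can follow $12$ or $14$, but not $13$. The necessity statements in Theorem \ref{thm:conn} follow quickly from \cite{Bol99,Fer22,FR}. Our contribution is that there are no other restrictions.

Both theorems need examples in which $f$ has infinite degree and is nevertheless known exactly. The closest earlier tool is due to Evdoridou, Mart\'i-Pete and Rempe \cite[Theorem 1.1]{EMR}. They realise, up to conjugacy, holomorphic dynamics on a sequence of \textit{compact} sets tending to infinity. Compactness forces finite degree, so between annuli this produces only coverings. We allow singularities on the boundary.

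\begin{definition}
An open set is \textit{regular} if it is the interior of its closure. A holomorphic map $g:\Omega\to\Omega'$ between bounded regular domains is \textit{admissible} if there is a finite set $S$, lying on the boundary of a round disc of $\Chat$ that contains $\Omega$, such that $g$ extends holomorphically to a neighbourhood of $\overline\Omega\setminus S$ and maps $\partial\Omega\setminus S$ into $\partial\Omega'$.
\end{definition}

\begin{theorem}\label{thm:real}
For any admissible maps $g_n:\Omega_n\to\Omega_{n+1}$, $n\geq0$, there are a transcendental meromorphic function $f$, a wandering domain $U$ of $f$, and conformal isomorphisms $\theta_n:\Omega_n\to U_n$ such that $f\circ\theta_n=\theta_{n+1}\circ g_n$ for all $n$.
\end{theorem}

In particular, every sequence of inner functions, each with finitely many singularities, occurs on an orbit of wandering domains. We deduce Theorem \ref{thm:real} in Section \ref{sec:real} from a result on closed sets, proved in Section \ref{sec:closed}. Throughout, quasiregular maps may take the value $\infty$ and are nowhere locally constant.

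\begin{definition}
A \textit{model} is a pair $(E,h)$, where $E\subset\Cx$ is a closed set with unbounded complement and $h$ is a locally quasiregular map on a neighbourhood of $E$, such that $\bar\partial h=0$ almost everywhere on $E$, $h(E)\subset E\cup\{\infty\}$, and every orbit in $E$ is unbounded or lands on $\infty$.
\end{definition}

\begin{theorem}\label{thm:closed}
For every model $(E,h)$, there are a transcendental meromorphic function $f$ and a homeomorphism $\Phi$ of $\Chat$, fixing $\infty$ and conformal on the interior of $E$, such that $f\circ\Phi=\Phi\circ h$ on $E$. If $h(\partial E)\subset\partial E\cup\{\infty\}$, we can also arrange that $\Phi(\partial E)\subset J(f)$.
\end{theorem}

No assumption is made on the singular values of $h$. On the other hand, the conjugacy in \cite{EMR} is smooth, which we do not claim for ours. Sections \ref{sec:closed} and \ref{sec:real} do not rely on the proofs in Sections \ref{sec:hyp} and \ref{sec:conn}, where Theorem \ref{thm:real} is used freely.

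\section{The hyperbolic metric and doubly connected wandering domains}\label{sec:hyp}
In this section, we prove Theorem \ref{thm:mod}. We first construct the maps that replace the power maps of \cite{Fer22}, then find the restrictions on the moduli, and finally build the examples. The type of a wandering domain depends only on the conformal conjugacy class of a tail of its orbit. By Theorem \ref{thm:real}, we may therefore speak of the type of a sequence $(g_n)$ of admissible maps. We write $G_n:=g_{n-1}\circ\cdots\circ g_0$.

\subsection{An annulus model of infinite degree}
A holomorphic map between annuli of finite moduli $M$ and $M'$ acts on fundamental groups as multiplication by $\pm w$, for an integer $w\geq0$ that we call its \textit{winding number}. We use two classical facts (see \cite{BM06} or \cite[Section 2.1]{Fer22}). The shortest essential closed curve in an annulus of modulus $M$ has hyperbolic length $2\pi^2/M$. Moreover,
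\begin{equation}\label{eq:huber}
\text{$wM\leq M'$, with equality if and only if the map is a covering,}
\end{equation}
in which case its degree is $w$.

\begin{lemma}\label{lem:model}
Let $w\geq1$ be an integer and let $0<wM\leq M'$. There is an admissible map $g:A(0,M)\to A(0,M')$ with winding number $w$, which is holomorphic with $|g|=1$ on the unit circle. It can be chosen with $\log|g(z)|$ arbitrarily close to $w\log|z|$ on a given compact subset of $A(0,M)$.
\end{lemma}
\begin{proof}
If $M'=wM$, take $z^w$. Otherwise, let $t:=wM/M'<1$. Cut the outer circle into $m$ equal arcs, and let $I_m$ be the union of their initial subarcs of relative length $t$. Let $u_m$ be the bounded harmonic function on $A(0,M)$ with boundary values $M'$ on $I_m$ and $0$ elsewhere, so that $0<u_m<M'$.

The mean of $u_m$ over $\{|z|=r\}$ is an affine function of $\log r$, with limits $0$ and $tM'=wM$ at the two ends. It therefore equals $w\log r$. Hence $u_m-w\log|z|$ has zero flux, and is the real part of a holomorphic function $\psi_m$. The map $g(z):=z^we^{\psi_m(z)}$ has winding number $w$ and satisfies $\log|g|=u_m$. By reflection, it is admissible, with $S$ the set of endpoints of $I_m$. As $m\to+\infty$, the boundary values on the outer circle converge weakly to the constant $wM$, so $u_m\to w\log|z|$ locally uniformly.
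\end{proof}

\begin{lemma}\label{lem:noncontr}
A sequence of maps $g_n:A(0,M_n)\to A(0,M_{n+1})$ given by Lemma \ref{lem:model} is never contracting.
\end{lemma}
\begin{proof}
We adapt the Harnack argument of \cite[Section 3]{Fer22}. Let $W_n$ be the winding number of $G_n$. Since $|G_n|=1$ on the unit circle, the mean of $\log|G_n|$ over $\{|z|=r\}$ is $W_n\log r$. Fix $1<r<r'<e^{M_0}$, and take points $z_n$ and $z_n'$ on the circles of these radii at which $\log|G_n|$ equals its mean. Harnack's inequality, applied on the universal cover to the positive harmonic function $\log|\zeta|$ on $A(0,M_n)$, gives
\[ d_{A(0,M_n)}\left(G_n(z_n),G_n(z_n')\right)\geq\log\frac{\log|G_n(z_n')|}{\log|G_n(z_n)|}=\log\frac{\log r'}{\log r}>0. \]
So distances do not tend to zero locally uniformly.
\end{proof}

\subsection{Restrictions on the moduli}
As $J(f)\cup\{\infty\}$ has no isolated points, doubly connected Fatou components have finite modulus. A general holomorphic map between annuli can be null-homotopic. This cannot happen for $f$, because only one end of an annulus can reach the essential singularity.

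\begin{lemma}\label{lem:wind}
If $V$ and $V'$ are doubly connected Fatou components with $f(V)\subset V'$, then $f:V\to V'$ has winding number at least one.
\end{lemma}
\begin{proof}
One component $K$ of $\Chat\setminus V$ is a compact subset of $\Cx$. Uniformise $V$ and $V'$ so that $f$ becomes a map $g:A(0,M)\to A(0,M')$ and the end $|z|\to1$ corresponds to $K$. The function $f$ is continuous on $\Cx$ as a map to $\Chat$, and sends $\partial K$ into $J(f)\cup\{\infty\}$. Hence $g(z)$ leaves every compact subset of $A(0,M')$ as $|z|\to1$. By connectedness, it approaches only one boundary circle, and after an inversion of the target we have $|g(z)|\to1$. The mean of $\log|g|$ over $\{|z|=r\}$ is then $k\log r$, where $k$ is the signed winding number. This mean is positive, so $k\geq1$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $U$ be a wandering domain with every $U_n$ doubly connected, and let $w_n$ be the winding number of $f:U_n\to U_{n+1}$.
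\begin{enumerate}[(i)]
\item If $U$ is contracting, then $\Mod U_n\to+\infty$.
\item If $U$ is not contracting, then it is thin if and only if $w_n\geq2$ infinitely often.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be the closed geodesic of $U$. By Lemma \ref{lem:wind}, $f^n\circ\gamma$ is essential, so its length is at least $2\pi^2/\Mod U_n$. If $U$ is contracting, then $\lambda_0\cdots\lambda_{n-1}\to0$ pointwise, and this length tends to zero by dominated convergence. This proves (i).

For (ii), fix $z\in U$. Choose universal coverings $\D\to U_n$ taking $0$ to $f^n(z)$, and generators $T_n$ of their deck groups. If $T_n$ has translation length $\ell$ and its axis is at distance $\rho$ from $0$, then
\[ \sinh\left(\tfrac12d_\D(0,T_n^k(0))\right)=\cosh\rho\,\sinh(k\ell/2)\qquad(k\geq1). \]
So $2\delta_n=d_\D(0,T_n(0))$, that is, $|T_n(0)|=\tanh\delta_n$, and the left-hand side is at least $k\sinh\delta_n$. The shortest essential loop at $z$ is mapped by $f^n$ to a loop of length at most $2\delta_0$ that winds $w_0\cdots w_{n-1}$ times. Therefore
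\[ w_0\cdots w_{n-1}\sinh\delta_n\leq\sinh\delta_0, \]
and $U$ is thin if $w_n\geq2$ infinitely often.

Conversely, suppose that $U$ is thin and not contracting, but $w_k=1$ for all large $k$. Choose $n$ such that $w_k=1$ for $k\geq n$, $\prod_{k\geq n}\lambda_k(z)\geq1/2$, and $r:=\tanh\delta_n\leq1/4$. For $m>n$, lift $f^{m-n}:U_n\to U_m$ to a map $\tilde f:\D\to\D$ fixing $0$. Then $|\tilde f'(0)|\geq1/2$ and $\tilde f\circ T_n=T_m^{\pm1}\circ\tilde f$. The Schwarz--Pick lemma for $\tilde f(\zeta)/\zeta$ gives
\[ \tanh\delta_m=|\tilde f(T_n(0))|\geq r\,\frac{1/2-r}{1-r/2}\geq\frac r4. \]
This holds for all $m>n$, which contradicts thinness.
\end{proof}

\subsection{Orbits with prescribed moduli}
\begin{proof}[Proof of Theorem \ref{thm:mod}]
We begin with necessity. Whenever $M_n$ and $M_{n+1}$ are positive, Lemma \ref{lem:wind} and (\ref{eq:huber}) give $M_{n+1}\geq w_nM_n\geq M_n$, and (\ref{eq:mod}) follows. Necessity in (i) is clear. If $(M_n)$ is eventually a positive constant, then $f:U_n\to U_{n+1}$ is eventually a covering of degree one, which gives necessity in (ii). For (iii), apply Lemma \ref{lem:thin}(i) to a tail of the orbit. If $U$ is bimodal or trimodal, then it has eventual connectivity two by Theorem \ref{thmA}, and $w_n\geq2$ infinitely often by Lemma \ref{lem:thin}(ii). So $M_{n+1}\geq2M_n$ infinitely often and $M_n\to+\infty$. In the trimodal case, (\ref{eq:huber}) also gives $M_{n+1}/M_n=w_n$ for large $n$.

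For sufficiency, we need admissible sequences of the stated types, in which $\Omega_n=\D$ if $M_n=0$ and $\Omega_n$ is a round annulus of modulus $M_n$ otherwise. Every step allowed by (\ref{eq:mod}) is made by some admissible map:
\begin{itemize}
\item from a disc to a disc, by $z^2$;
\item from a disc to an annulus, by a universal covering, which has two singular points;
\item from an annulus to an annulus, by Lemma \ref{lem:model} with $w=1$;
\item from an annulus to a disc, by the map $z+1/z$ from $A(-M_n/2,M_n/2)$ onto the inside of an ellipse, followed by a Riemann map.
\end{itemize}
We are thus free to ignore finitely many indices. Case (i) is realised by identity maps. For the other cases, we distinguish three constructions.

\medskip\noindent\textit{Annuli, without contraction.} Suppose that all $M_n$ are positive, and take the maps of Lemma \ref{lem:model} with winding numbers $w_n\leq M_{n+1}/M_n$. The sequence is not contracting, by Lemma \ref{lem:noncontr}. It is thin exactly when $w_n\geq2$ infinitely often, and $g_n$ is a covering exactly when $w_n=M_{n+1}/M_n$. So we obtain (ii) by taking $w_n=1$ throughout, and (v) by taking $w_n=M_{n+1}/M_n$. For (iv), split the indices with $M_{n+1}\geq2M_n$ into two infinite sets. Put $w_n=2$ on the first set, and $w_n=1$ for all other $n$. The sequence is thin, and $g_n$ is not a covering for $n$ in the second set.

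\medskip\noindent\textit{Annuli, with contraction.} Suppose that $0<M_n\to+\infty$. We let the annuli grow at both ends. Split the indices into two sets, on each of which $\sum(M_{n+1}-M_n)$ diverges. This gives $a_n\searrow-\infty$ and $b_n\nearrow+\infty$, with $b_n-a_n=M_n$, such that $a_{n+1}=a_n$ or $b_{n+1}=b_n$ for each $n$. Put $\Omega_n:=A(a_n,b_n)$ and fix a closed disc $B\subset\Omega_0$. Use Lemma \ref{lem:model} with $w=1$, conjugated by a scaling or an inversion, to choose $g_n:\Omega_n\to\Omega_{n+1}$ inductively with
\[ \bigl|\log|g_n(z)|-\log|z|\bigr|<2^{-n}\quad\text{on $G_n(B)$.} \]
The sets $G_n(B)$ then stay in a compact subset of $\Cx\setminus\{0\}$, on which the hyperbolic density of $\Omega_n$ tends to zero. At any interior point $z$ of $B$, the derivatives $G_n'(z)$ are bounded by Cauchy's estimate, so $\prod\lambda_n(z)=0$. For all but countably many $z$, no factor vanishes, and hence $\sum(1-\lambda_n(z))=+\infty$. This gives (iii).

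\medskip\noindent\textit{Infinitely many discs.} It remains to realise (ii) and (iii) when $M_n$ vanishes at infinitely many indices $n_0<n_1<\cdots$. Start from the maps listed above, and let $P_k:\D\to\D$ be their composition from time $n_k$ to time $n_{k+1}$. The last map of each block has a critical point. Given any $\zeta_k\in\D$, we can compose the first and last maps of the block with automorphisms of $\D$, so that both $\zeta_k$ and $P_k(\zeta_k)$ are moved to $0$.

If we then follow each block's last map by $z^2$, the orbit of $0$ meets infinitely many critical points, and the sequence is contracting. To obtain a semi-contracting sequence, we instead choose $\zeta_k$ suitably. Only countably many points of $\partial\D$ meet a singular point during the block. At any other point of $\partial\D$, the map $P_k$ is analytic and preserves the circle, so its hyperbolic derivative tends to $1$ there. Choose $\zeta_k$ where this derivative exceeds $1-2^{-k-1}$. Then $\prod_{n\geq n_0}\lambda_n>0$ along the orbit of $0$, while infinitely many $g_n$ are not coverings. As the eventual connectivity is neither $2$ nor $\infty$, the sequence is semi-contracting by Theorem \ref{thmA}.
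\end{proof}

\section{Wandering domains with prescribed connectivity}\label{sec:conn}
We now prove Theorem \ref{thm:conn}. The restrictions come from the following result of Bolsch \cite[Theorems 1 and 3]{Bol99}, also quoted in \cite[Section 2.2]{Fer22}.

\begin{lemma}\label{lem:bolsch}
Let $f$ be a transcendental meromorphic function, $V'$ a domain, and $V$ a component of $f^{-1}(V')$. Either $f:V\to V'$ is proper of some degree $d$ and $c(V)-2\geq d\,(c(V')-2)$, or $f|_V$ takes all but at most two values of $V'$ infinitely often. In the latter case, $c(V')\geq3$ implies $c(V)=\infty$.
\end{lemma}

For the converse, we build the tail of the orbit first and then work backwards. Call a bounded domain \textit{analytic} if its boundary consists of finitely many disjoint analytic Jordan curves. Conformal isomorphisms between such domains extend holomorphically across the boundary.

\begin{lemma}\label{lem:back}
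Let $\Omega'$ be an analytic domain of connectivity $c'$, and let $1\leq c\leq\infty$. Suppose that $c=\infty$, or $c'\leq2$, or $d(c'-2)+2\leq c\leq dc'$ for some integer $d\geq1$. Then there is an admissible map $\Omega\to\Omega'$ with $c(\Omega)=c$, where $\Omega$ is analytic if $c<\infty$.
\end{lemma}
\begin{proof}
If $(c,c')=(1,2)$, use a universal covering. Suppose next that $2\leq c<\infty$ and $c'\geq2$. The inequalities then hold for some $d$ (take $d=c$ if $c'=2$), so we can write
\[ c=d(c'-2)+a+b,\qquad1\leq a,b\leq d. \]
Let $R_0$ be a rational map of degree $d$ with exactly $a$ distinct zeros and $b$ distinct poles. Choose an orientation-preserving diffeomorphism $\psi$ of $\Chat$ that sends $0$ and $\infty$ to the interiors of two different complementary components of $\Omega'$, and all other critical values of $R_0$ into $\Omega'$. By the measurable Riemann mapping theorem, $\psi\circ R_0=R\circ\phi$ with $R$ rational and $\phi$ a homeomorphism.

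Each complementary component of $\Omega'$ is a closed Jordan disc containing at most one critical value of $R$, and none on its boundary. Hence $R^{-1}(\Chat\setminus\Omega')$ consists of $a+b+d(c'-2)=c$ disjoint closed discs with analytic boundaries. After a M\"obius change of variable, $\Omega:=R^{-1}(\Omega')$ is an analytic domain of connectivity $c$, and $R:\Omega\to\Omega'$ is admissible with $S=\emptyset$. If $c<\infty$ and $c'=1$, do the same with any $R_0$ of degree $c$, sending all its critical values into $\Omega'$.

Finally, let $c=\infty$. By the previous cases, there is an admissible map $g:\Omega''\to\Omega'$ with $S=\emptyset$, where $\Omega''$ is analytic and multiply connected. Using a Riemann map, we may assume that the outer boundary of $\Omega''$ is $\partial\D$ and that $0\in\Omega''$. Consider the universal covering $\pi(z):=\exp\left((z+1)/(z-1)\right)$ of $\D\setminus\{0\}$. The holes of $\Omega''$ lift under $\pi$ to infinitely many disjoint closed Jordan discs, which accumulate only at $1$. So $\Omega:=\pi^{-1}(\Omega'')$ is a regular, infinitely connected domain, and $g\circ\pi$ is admissible with $S=\{1\}$.
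\end{proof}

Infinitely connected wandering domains of various types are known; see \cite{Bak85,BKL90,RS08,Fer24,FR}. We quote two of these examples, and obtain the other three types directly from Theorem \ref{thm:real}.

\begin{lemma}\label{lem:inf}
Every type except the trimodal one occurs with $c(U_n)=\infty$ for all $n$.
\end{lemma}
\begin{proof}
Passing to a tail, we only need eventual connectivity $\infty$. An only locally isometric example is given in \cite[Theorem 1.6]{FR}. Baker's entire function with infinitely connected wandering domains \cite{Bak85} gives a bimodal one, by \cite[Theorem 1.2]{Fer22}.

The polynomial $P(z)=z^2(z+6)$ has an escaping critical point, so its basin of infinity $\Omega$ is infinitely connected \cite[Theorem 9.5]{Mil06}. This basin is regular, since its boundary also bounds the basin of $0$, and it is bounded in the coordinate $1/z$. On $\Omega$, the sequence $g_n=P$ is contracting, because it fixes a critical point, and $g_n=\id$ is eventually isometric.

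For the last type, let $B(z)=z(2z+1)/(2+z)$. Its Koenigs function $L:\D\to\Cx$ satisfies $L\circ B=L/2$. It maps a domain $D_0\ni0$ conformally onto a disc $\{|\zeta|<r\}$, and the critical point of $B$ in $\D$ lies on $\partial D_0$ \cite[Section 8]{Mil06}. Take a closed disc $\Delta\subset\{r/2<|\zeta|<r\}$ and put
\[ W:=\Cx\setminus\Bigl(\{0\}\cup\bigcup_{k\in\mathbb{Z}}2^k\Delta\Bigr). \]
Let $\Omega$ be the component of $L^{-1}(W)$ containing the connected set $Y:=D_0\cap L^{-1}(W)$. It is regular and infinitely connected, and contains the critical point. Since $B(Y)\subset Y$ and $L^{-1}(W)$ is completely invariant, $B:\Omega\to\Omega$ is admissible. It is not a covering. As $\zeta\mapsto\zeta/2$ is an automorphism of $W$,
\[ d_\Omega\left(B^n(z),B^n(z')\right)\geq d_W\left(L(z),L(z')\right), \]
so the sequence $g_n=B$ is not contracting. Now take a closed disc $D\subset Y$ with centre $z$. The set $B^n(D)$ is a Jordan disc, so an essential loop at $B^n(z)$ must meet $B^n(\partial D)$. Its length is therefore at least $d_W(L(z),L(\partial D))>0$. The sequence is thick, and hence semi-contracting.
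\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
If $c_n<\infty$ and $c_{n+1}\geq3$, Lemma \ref{lem:bolsch} shows that $f:U_n\to U_{n+1}$ is proper of some degree $d$, and gives the first inequality in (\ref{eq:conn}). The second holds because at most $d$ ends of $U_n$ lie over each end of $U_{n+1}$. The types missing from the table are excluded by Theorem \ref{thmA} and \cite[Theorem 1.1(i)]{Fer22}.

Conversely, the condition implies $c_{n+1}\leq\max\{c_n,2\}$ for all $n$. If $c_n=\infty$ for all $n$, apply Lemma \ref{lem:inf}. If $(c_n)$ is eventually equal to a finite $k\geq3$, take a tail of identity maps on an analytic domain of connectivity $k$. In the remaining case, $c_n\leq2$ for all large $n$, and we take a tail from the proof of Theorem \ref{thm:mod}. The moduli $M_n=c_n-1$, together with $M_n=2^n$ when $c_n$ is eventually $2$, give all the types in the table.

These tails consist of analytic domains, and Lemma \ref{lem:back} extends them backwards one step at a time. If we reach an index with $c_n=\infty$, all earlier terms are infinite too, and we finish with identity maps. Theorem \ref{thm:real} completes the proof.
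\end{proof}

\section{Prescribed dynamics on closed sets}\label{sec:closed}
Here we prove Theorem \ref{thm:closed}. As in classical approximation on closed sets \cite[Chapter IV]{Gai87}, we apply Runge's theorem on larger and larger discs. After each application, we remove the error by quasiconformal surgery, using Shishikura's principle \cite{Shi87} that orbits should cross the region of dilatation a bounded number of times. Because of the poles, orbits near $E$ may come back. We therefore stop following an orbit as soon as it leaves the current disc.

Let $\sigma$ be the spherical metric, and let $X_\eta$ be the open spherical $\eta$-neighbourhood of a set $X$. Quasiconformal maps of $\Chat$ are normalised in this section to fix $0$, $1$ and $\infty$. We use the following standard facts \cite{AB60,BF14}. Images and preimages of null sets under quasiregular maps are null. Quasiconformal maps with uniformly bounded dilatation, whose Beltrami coefficients tend to zero almost everywhere, tend to the identity uniformly on $\Chat$. An \textit{orbit} of a map $G:V\to\Chat$ is always followed only for as long as it stays in $V$.

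\begin{lemma}\label{lem:straight}
Let $V\subset\Cx$ be open, $G:V\to\Chat$ be $K$-quasiregular, and $T\subset V$ be a Borel set with $\bar\partial G=0$ almost everywhere on $V\setminus T$. Suppose that no orbit visits $T$ more than $N$ times. Then there is a $K^N$-quasiconformal map $\Psi$ of $\Chat$ such that $\Psi\circ G\circ\Psi^{-1}$ is meromorphic on $\Psi(V)$, and $\bar\partial\Psi=0$ almost everywhere outside the set of points whose orbits visit $T$.
\end{lemma}
\begin{proof}
If the orbit of $z$ last visits $T$ at time $m\geq0$, let $\mu(z)$ be the Beltrami coefficient of $G^{m+1}$ at $z$. Put $\mu=0$ at all other points of $\Chat$. By the chain rule, $\mu$ has dilatation at most $K^N$, and $G^*\mu=\mu$ almost everywhere on $V$. Let $\Psi$ have Beltrami coefficient $\mu$. Then $\Psi\circ G\circ\Psi^{-1}$ is $1$-quasiregular, and hence meromorphic.
\end{proof}

The bound $N$ will come from the absence of bounded orbits.

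\begin{lemma}\label{lem:exit}
Let $(E,h)$ be a model, $Q'\subset\Cx$ a compact set, $C:=E\cap Q'$, and $Z$ a neighbourhood of $C$ on which $h$ is defined. There is $N$ such that the following holds for all small $\eta>0$. If $V\subset Q'_\eta$, and $G$ is a map on $V\cup Z$ with $\sigma(G,h)\leq\eta$ on $Z$, then no orbit of $G|_V$ visits $V\cap C_\eta$ more than $N$ times.
\end{lemma}
\begin{proof}
For $x\in C$, there is a least $m=m(x)\geq1$ with $h^m(x)\notin Q'$. The earlier iterates lie in $C$, and hence in the interior of $Z$. By continuity of $h$, there is $\eta_x>0$ with this property: if $\sigma(z,x)<\eta_x$ and $\sigma(G,h)\leq\eta_x$ on $Z$, then $z,\ldots,G^{m-1}(z)\in Z$ and $G^m(z)\notin Q'_{\eta_x}$.

Cover $C$ by finitely many of the discs $\{z:\sigma(z,x)<\eta_x\}$, and let $N$ be the largest of the corresponding $m(x)$. Let $\eta$ be smaller than these $\eta_x$, and so small that the discs cover $C_\eta$. An orbit of $G|_V$ then leaves $V$ within $N$ steps of its first visit to $C_\eta$.
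\end{proof}

A \textit{change of coordinates} for a model $(E,h)$ is a quasiconformal map $\Psi$ of $\Chat$ with $\bar\partial\Psi=0$ almost everywhere on $E$. It produces a new model $(\Psi(E),\Psi\circ h\circ\Psi^{-1})$, and successive changes of coordinates can be composed. A \textit{patch} on a compact set $Q\subset\Cx$ is a nowhere locally constant meromorphic function, defined near $Q$, that agrees with $h$ near $E\cap Q$.

\begin{lemma}\label{lem:extend}
Let $(E,h)$ be a model, $Q\subset Q'$ non-empty compact subsets of $\Cx$, $F$ a patch on $Q$, and $\epsilon>0$. There are a change of coordinates $\Psi$ and a patch $F'$ on $\Psi(Q')$ for the new model such that
\[ \sigma(\Psi,\id)<\epsilon\text{ on }\Chat\qquad\text{and}\qquad\sigma(\Psi^{-1}\circ F'\circ\Psi,F)<\epsilon\text{ on }Q. \]
\end{lemma}
\begin{proof}
Put $C:=E\cap Q'$. We make two changes of coordinates.

\medskip\noindent\textit{Step 1: making $h$ meromorphic near $C$.} For small $s>0$, we have $F=h$ on $Q_s\cap E_s$. So we can define $G:=F$ on $Q_s$ and $G:=h$ on $C_s$. This map is $K$-quasiregular for some $K$, and equals $h$ at every point of $E$ where it is defined. Take $N$ and $\eta<s$ from Lemma \ref{lem:exit}, with $Z=C_s$. For $0<t\leq\eta$, put
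\[ V^t:=Q_\eta\cup C_t,\qquad T^t:=C_t\setminus E. \]
Lemma \ref{lem:straight} applies to $G|_{V^t}$ and $T^t$, and gives a $K^N$-quasiconformal map $\Psi^t$. Orbits starting in $E$ never visit $T^t$, so $\Psi^t$ is a change of coordinates.

Any given orbit of $G|_{V^\eta}$ visits $T^\eta$ at finitely many points, none of which lies in $C$. It therefore misses $T^t$ for small $t$. Hence the Beltrami coefficients of $\Psi^t$ tend to zero almost everywhere, and $\Psi^t\to\id$ as $t\to0$. We fix a small $t$ and pass to the new coordinates, in which $G$ is a patch on $Q\cup C$ extending the conjugate of $F$. Since $(\Psi^t)^{-1}$ is uniformly continuous, it now suffices to prove the lemma when $F$ is a patch on $Q\cup C$.

\medskip\noindent\textit{Step 2: extending to $Q'$.} Choose a compact neighbourhood $Z$ of $C$ such that $F=h$ near $Z$, and $F$ has no poles or critical points in $Z\setminus C$. Take $N$ and $\eta$ from Lemma \ref{lem:exit}, with $C_\eta\subset Z$. Let $\chi:\Cx\to[0,1]$ be smooth, compactly supported in $C_\eta$, and equal to $1$ near $C$. Let $T\subset Z\setminus C$ be the support of $\nabla\chi$. Choose an open neighbourhood $V\subset Q'_\eta\cap\Cx$ of $Q'$ so small that $\chi=1$ near $E\cap V$.

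Apply Runge's theorem to $F$ minus its principal parts. This gives rational functions $R_k$ such that $R_k-F$ is holomorphic and tends uniformly to zero on a neighbourhood of $Q\cup Z$. Define
\[ G^{(k)}:=R_k+\chi\cdot(F-R_k) \]
on $\Cx$, the second term being zero off the support of $\chi$. This map is meromorphic off $T$, equals $h$ near $E\cap V$, and tends to $F$ uniformly near $Q\cup Z$. On $T$, the convergence is in $C^1$ by Cauchy's estimates, and $|F'|$ is bounded below (here the prime denotes the derivative). So, for large $k$, the map $G^{(k)}$ is $K_k$-quasiregular, with $K_k\to1$.

By Lemma \ref{lem:exit}, orbits of $G^{(k)}|_V$ visit $T\cap V$ at most $N$ times when $k$ is large, and those starting in $E$ never do. Lemma \ref{lem:straight} gives $K_k^N$-quasiconformal changes of coordinates $\Psi_k$, which tend to the identity. For large $k$, the map $\Psi_k$ and the patch $\Psi_k\circ G^{(k)}\circ\Psi_k^{-1}$ on $\Psi_k(Q')$ are as required.
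\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We first enlarge the model. The device of forcing a boundary into the Julia set by prescribing nearby orbits is familiar from \cite{BT21,EMR}; we use orbits that land on poles.

Suppose that $h(\partial E)\subset\partial E\cup\{\infty\}$, and let $(x_i)_{i\geq1}$ be a sequence in $\partial E$ all of whose tails are dense in $\partial E$. If the orbit of $x_i$ lands on $\infty$, put $x_i':=x_i$. Otherwise, choose $m_i$ with $|h^{m_i}(x_i)|>i$. The map $h^{m_i}$ is open near $x_i$, and $h^{m_i}(x_i)\in\partial E$. So there is $x_i'$ such that
\[ |h^k(x_i')-h^k(x_i)|<1/i\quad(0\leq k\leq m_i)\qquad\text{and}\qquad y_i:=h^{m_i}(x_i')\notin E. \]
Add the orbit segments $x_i',\ldots,y_i$ to $E$. The new points can accumulate in $\Cx$ only on $E$. The enlarged set is therefore closed, and the $y_i$ are isolated points of it with no finite accumulation point.

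In all cases, we also add a sequence of points of the complement tending to $\infty$. Call the resulting closed set $E'$, and let $Y$ consist of this sequence and the $y_i$. Choose a locally finite family of disjoint closed discs, centred at the points $y\in Y$ and meeting $E'$ only at their centres. Remove them from the domain of $h$, and set $h(z):=1/(z-y)$ in their interiors. This does not change $h$ near $E$. Since $E'\setminus E$ is countable and all its orbits land on $\infty$, the pair $(E',h)$ is a model. The orbit of every $x_i'$ now lands on $\infty$.

Next, take concentric closed discs $Q_0\subset Q_1\subset\cdots$ exhausting $\Cx$, with $Q_0\cap E'=\emptyset$, and fix a small $\epsilon>0$. Start from $\Phi_0=\id$ and the patch $F_0=\id$ on $Q_0$. Repeated use of Lemma \ref{lem:extend} gives changes of coordinates $\Phi_j$ for $(E',h)$, and patches $F_j$ on $\Phi_j(Q_j)$ for the corresponding models. The maps $H_j:=\Phi_j^{-1}\circ F_j\circ\Phi_j$ equal $h$ on $E'\cap Q_j$. As $\Phi_j^{-1}$ is uniformly continuous, we can require at each step that
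\[ \sup_{\Chat}\sigma(\Phi_{j+1},\Phi_j)+\sup_{\Chat}\sigma(\Phi_{j+1}^{-1},\Phi_j^{-1})+\sup_{Q_j}\sigma(H_{j+1},H_j)<2^{-j}\epsilon. \]
Then $\Phi_j$ and $\Phi_j^{-1}$ converge uniformly to a homeomorphism $\Phi$ and its inverse. Like every $\Phi_j$, the limit fixes $\infty$ and is conformal on the interior of $E$. The $H_j$ converge locally uniformly on $\Cx$ to a map $H$ that equals $h$ on $E'$. It is not constant, since it is within $2\epsilon$ of the identity on $Q_0$.

It follows that the $F_j$ converge locally uniformly to $f:=\Phi\circ H\circ\Phi^{-1}$. Thus $f$ is a non-constant meromorphic function, and $f\circ\Phi=\Phi\circ h$ on $E'$. It has poles at the infinitely many points of $\Phi(Y)$, so it is transcendental. The points $\Phi(x_i')$ land on $\infty$, and hence belong to $J(f)$. Their closure contains $\Phi(\partial E)$, which proves the last assertion.
\end{proof}

\section{From admissible maps to wandering domains}\label{sec:real}
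To turn a sequence of admissible maps into a model, we must send all singular points to infinity while keeping the domains disjoint. We place each domain in its own sector, by which we mean an open angular sector of opening less than $2\pi$, with any vertex. This creates corners at infinity, which is why models were allowed to be quasiregular.

\begin{lemma}\label{lem:sector}
Let $S\subset\partial\D$ be finite and non-empty, and let $\Sigma$ be a sector. There is a locally quasiconformal map $\varphi$ from a neighbourhood of $\overline\D$ to $\Chat$ that sends $S$ to $\infty$, is holomorphic near $\overline\D\setminus S$, and maps $\overline\D\setminus S$ injectively into $\Sigma$.
\end{lemma}
\begin{proof}
Notice first that a power map between two sectors with vertex $0$ extends to a quasiconformal map of $\Chat$. Indeed, one can take $re^{i\vartheta}\mapsto r^\alpha e^{i\ell(\vartheta)}$, with $\ell$ a piecewise linear homeomorphism of the circle.

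Put $\alpha:=1/\#S$ and $p(z):=z\prod_{s\in S}(1-\bar sz)^{-\alpha}$. On $\overline\D\setminus S$,
\[ \Re\frac{zp'(z)}{p(z)}=1+\alpha\sum_{s\in S}\Re\frac{\bar sz}{1-\bar sz}\geq\frac12, \]
with equality on the circle. So $p$ is univalent and starlike in $\D$, and $p'\neq0$ on $\overline\D\setminus S$. Along the circle, $\arg p$ increases at rate $1/2$ and jumps by $\alpha\pi$ at each point of $S$, for a total of $2\pi$. Hence $p$ is injective on $\overline\D\setminus S$.

Near $s\in S$, we can write $p=\kappa t^{-\alpha}$, with $\kappa\neq0$ constant and $t\sim1-\bar sz$ a holomorphic local coordinate. There, $\overline\D\setminus\{s\}$ lies in $\{|\arg t|<3\pi/4\}$. By the first observation, we can redefine $p$ outside this angle so that it is quasiconformal near $s$.

As $z\to S$ in $\overline\D$, the argument of $p(z)$ accumulates only on finitely many closed intervals of total length $\pi$. So $p(\overline\D\setminus S)$ omits a closed sector, and lies in the complementary sector. Map the latter conformally onto $\Sigma$ by affine maps and a power map, and extend this to a quasiconformal map $\tau$ of $\Chat$ fixing $\infty$. Then $\varphi:=\tau\circ p$ is as required.
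\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
After M\"obius changes of variable, $\Omega_n\subset\D$ and the singular set $S_n$ of $g_n$ lies in $\partial\D$. Adding a point if necessary, we assume that $S_n\neq\emptyset$. Choose pairwise disjoint sectors $\Sigma_n\subset\{z:\Im z>0,\ |z|>n\}$, and let $\varphi_n$ be given by Lemma \ref{lem:sector} for $S_n$ and $\Sigma_n$.

The local homeomorphism $\varphi_n$ maps $\overline\D\setminus S_n$ homeomorphically onto a closed subset of $\Cx$, and is therefore injective on a neighbourhood of $\overline\D\setminus S_n$. The sets
\[ K_n:=\varphi_n(\overline{\Omega_n}\setminus S_n)\subset\Sigma_n \]
are closed, disjoint, and tend to infinity. So $E:=\bigcup K_n$ is closed, and has unbounded complement. Near $K_n$, define
\[ h:=\varphi_{n+1}\circ g_n\circ\varphi_n^{-1}. \]
This map is locally quasiregular. It is holomorphic near every point of $E$, apart from the isolated points that it sends to $\infty$. Since $h(K_n)\subset K_{n+1}\cup\{\infty\}$, the pair $(E,h)$ is a model. As $\Omega_n$ is regular, $\partial K_n=\varphi_n(\partial\Omega_n\setminus S_n)$, and so $h(\partial E)\subset\partial E\cup\{\infty\}$.

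Take $f$ and $\Phi$ from Theorem \ref{thm:closed}, and put $\theta_n:=\Phi\circ\varphi_n|_{\Omega_n}$ and $U_n:=\theta_n(\Omega_n)$. The maps $\theta_n$ are conformal, and $f\circ\theta_n=\theta_{n+1}\circ g_n$. The iterates of $f$ are defined on $U_n$ and tend to infinity uniformly there, so $U_n\subset F(f)$. Also, $\partial U_n=\Phi(\partial K_n)\subset J(f)$. The $U_n$ are therefore Fatou components, and they are pairwise disjoint.
\end{proof}

\begin{remark}
Some restriction on the singular sets is needed in Theorem \ref{thm:real}. The universal covering of $\D$ minus three points, viewed as a self-map of $\D$, is an inner function that omits three values, so it cannot be realised, by Lemma \ref{lem:bolsch}. Finite singular sets suffice for Theorems \ref{thm:mod} and \ref{thm:conn}; we have not determined which infinite ones can be allowed.
\end{remark}

\end{document}
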